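\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\usepackage{bm}

\newcommand{\mB}{\bm{\mathcal B}}

\begin{document}

\title{Gauge Invariant Photon Mass Induced by a Finite, One-Loop Exact $BF$ Term}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a local, renormalizable gauge theory in (3+1) dimensions in which a loop of massive Dirac fermions generates a $BF$ term. The fermion mass has a chiral phase that winds in space with period $\ell$, and the antisymmetric tensor is assembled from three abelian gauge fields. The induced $BF$ mass scale is exactly $1/\ell$: it depends neither on the cutoff nor on the size of the fermion mass, and it has no higher-loop corrections. The photon acquires a mass, the current obeys London equations, and magnetic fields of every orientation are screened to all orders of perturbation theory, with $P$ and $T$ preserved and no charged condensate. We also show that the cost of the construction is unavoidable for weakly coupled gapped fermions. Complete screening requires broken Lorentz invariance and at least three additional vector fields, and it always leaves some neutral modes gapless.
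\end{abstract}
\maketitle

A gauge boson can owe its mass to a topological term rather than to a condensate. In (2+1) dimensions this term is the Chern-Simons (CS) term \cite{jackiw}. In (3+1) dimensions it is the $BF$ term, which couples the photon to a Kalb-Ramond tensor $B_{\mu\nu}$ \cite{kalb}, respects $P$ and $T$, and leads to the London equations \cite{bowick}.

In the plane the topological term need not be put in by hand. A loop of massive fermions generates it with a finite coefficient \cite{redlich}, and higher loops leave this coefficient unchanged \cite{ch}. With two fermions of opposite mass and a second gauge field, the loop gives a mixed CS term and a $P$- and $T$-invariant superconductor \cite{planar}.

The same goal has proved harder to reach in (3+1) dimensions. Coupling $B_{\mu\nu}$ to a tensor bilinear of the fermions induces a $BF$ term \cite{leblanc,cirio}, but the bilinear is not conserved and the tensor gauge symmetry is lost. Diamantini, Guarnaccia and Trugenberger \cite{dgt} proposed a local, gauge invariant coupling to the fermion vorticity. They reported, in a non-renormalizable model, the term
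\begin{equation}
{\cal L}_{BF}=\frac{M}{2\pi}B_{\mu\nu}\epsilon^{\mu\nu\rho\sigma}\partial_\rho A_\sigma \ ,
\label{bf}
\end{equation}
with $M=(m/2\pi)\ln(\Lambda^2/m^2)$, where $m$ is the fermion mass and $\Lambda$ the cutoff. With Choudhury and Lahiri they later noted an error in this computation and replaced the coupling by one containing $1/\Box$ \cite{spin}. The revised model is non-local and its $BF$ coefficient still grows like $\ln\Lambda$. A combination of $A_\mu$ with an auxiliary vector also remains massless there (eqs.~(25) and (26) of \cite{spin}).

In this paper we obtain (\ref{bf}) from a theory that is local, gauge invariant and renormalizable, with $M=1/\ell$, where $\ell$ is the period of a neutral background. We show that this value is exact and that the photon propagator stays bounded at small Euclidean momentum, to all orders of perturbation theory. The background selects a rest frame, as the lattice of a superconductor does. We then show that some breaking of Lorentz invariance is necessary and that our model has the smallest possible number of gauge fields.

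Several ingredients are known. A fermion mass with a winding chiral phase binds charge to magnetic flux \cite{gw,tatsumi}. This response is a Carroll-Field-Jackiw (CFJ) term \cite{cfj}, which by itself breaks $T$ and gaps only one polarization of the photon \cite{yy}. We take the doubling of the fermions from the planar models \cite{planar}. Two-forms made of vector fields and fixed one-forms occur in foliated field theory \cite{slagle}. Our treatment of higher loops builds on Coleman and Hill \cite{ch}; for the ordinary CFJ term, the absence of corrections beyond one loop was shown in \cite{brito}. To our knowledge the model, its Meissner effect and the necessary conditions are new.

We use $\hbar=c=1$, the metric $(+,-,-,-)$ and $\epsilon^{0123}=1$. Take six Dirac fermions $\psi_{Is}$, with $I=1,2,3$ and $s=\pm1$, and three non-compact abelian gauge fields $a^I_\mu$ with field strengths $f^I_{\mu\nu}$. The model is
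\begin{eqnarray}
{\cal L}&=&\sum_{I,s}\bar\psi_{Is}\gamma^\mu\left(i\partial_\mu-A_\mu-s\,a^I_\mu\right)\psi_{Is}
\nonumber\\
&&-\,m\sum_{I,s}\bar\psi_{Is}\,e^{is\gamma^5Qx^I}\psi_{Is}
\nonumber\\
&&-\,\frac{1}{4e^2}F_{\mu\nu}F^{\mu\nu}-\frac{1}{4g^2}\sum_I f^I_{\mu\nu}f^{I\mu\nu} \ ,
\label{model}
\end{eqnarray}
where $x^I$ are the spatial coordinates and $Q=2\pi/\ell$ satisfies $0<Q<2m$. It contains no topological term. It is invariant under $C$ and $P$, and under $T$ combined with $s\to-s$, $a^I\to-a^I$.

The antisymmetric tensor of the theory is
\begin{equation}
B_{\mu\nu}=\sum_I\left(\delta^I_\mu a^I_\nu-\delta^I_\nu a^I_\mu\right) \ .
\label{defB}
\end{equation}
Its six components $B_{I0}=a^I_0$ and $B_{IJ}=a^I_J-a^J_I$ are independent. Under $a^I_\mu\to a^I_\mu+\partial_\mu\xi^I$ it changes by $\partial_\mu\lambda_\nu-\partial_\nu\lambda_\mu$, with $\lambda_I=-\xi^I$ and $\lambda_0=0$. This is the general Kalb-Ramond transformation, because $\lambda_0$ can always be removed by adding a gradient to $\lambda_\mu$. The components $B_{I0}$ couple to the three conserved densities
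\begin{equation}
\rho^I=\psi^\dagger_{I+}\psi_{I+}-\psi^\dagger_{I-}\psi_{I-} \ ,
\label{charge}
\end{equation}
which take the place of the pseudovector charge of \cite{dgt}. The new feature is that $B_{\mu\nu}$ comes with a symmetric partner $a^I_J+a^J_I$. This allows the fermions to couple to it without derivatives.

All couplings in (\ref{model}) are minimal and vector-like. Lorentz invariance is broken only softly, by the complex mass fields $\hat m(x)=me^{isQx^I}$. The counterterms are therefore those of QED in a background mass field. Apart from vacuum terms, they rescale $\psi$, $\hat m$, $e$ and $g$, and they leave $Q$ unchanged. A divergent kinetic mixing is excluded because the massless theory is invariant under $a^I\to-a^I$, $\psi_{I+}\leftrightarrow\psi_{I-}$ for each $I$. The model is thus renormalizable. We regulate the fermion loops with Pauli-Villars fields of constant mass.

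To integrate out the fermions it suffices to treat one species, say $I=3$, $s=+1$, in a gauge field $V_\mu$. Choose a uniform magnetic field ${\cal B}\ge0$ along $x^3$ and write $\pi^j=-i\partial_j-V^j$. The Dirac Hamiltonian is ${\cal H}={\cal H}_\perp+{\cal H}_\parallel$, with
\begin{eqnarray}
{\cal H}_\perp&=&\alpha^1\pi^1+\alpha^2\pi^2 \ ,\nonumber\\
{\cal H}_\parallel&=&-i\alpha^3\partial_3+m\gamma^0e^{i\gamma^5Qx^3} \ .
\end{eqnarray}
The two parts anticommute. The spin $\Sigma^3=-i\alpha^1\alpha^2$ anticommutes with ${\cal H}_\perp$ and commutes with ${\cal H}_\parallel$. For $\Sigma^3=1$ one has $\alpha^3=\gamma^5$. On right- and left-handed waves of momenta $p-Q/2$ and $p+Q/2$ along $x^3$, one then finds
\begin{equation}
{\cal H}_\parallel=\begin{pmatrix}p-Q/2&m\\ m&-p-Q/2\end{pmatrix} \ .
\label{hpar}
\end{equation}
The eigenvalues are $-Q/2\pm\varepsilon_p$, with $\varepsilon_p=\sqrt{p^2+m^2}$. For $\Sigma^3=-1$ the sign of $Q$ is reversed. Since ${\cal H}^2={\cal H}_\perp^2+{\cal H}_\parallel^2$, the fermions have a gap $m-Q/2>0$.

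Expanding the logarithm of the fermion determinant gives vertices $\Gamma_{\mu_1\dots\mu_N}(k_1,\dots,k_N)$ with $N$ gauge field legs; we suppress the labels that say which fields they are. Only even $N$ occur, by $C$. The vertices conserve momentum: a translation multiplies $\hat m$ by a constant phase, which cancels because $\hat m$ and $\hat m^*$ alternate along a loop. The gap makes the vertices smooth functions of the Euclidean momenta, and gauge invariance gives
\begin{equation}
k_i^{\mu_i}\,\Gamma_{\mu_1\dots\mu_N}=0 \ ,\qquad i=1,\dots,N \ .
\label{ward}
\end{equation}

These properties determine the infrared behavior of all vertices with $N\ge2$, for any set of abelian gauge fields $C^a_\mu$. Label the legs so that $|k_N|$ is largest, and take $k_1,\dots,k_{N-1}$ as independent variables. Differentiating (\ref{ward}) at $k_i=0$ shows that $\Gamma$ vanishes whenever one of these momenta does. Taylor's formula then gives
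\begin{equation}
\Gamma_{\mu_1\dots\mu_N}=k_1^{\rho_1}\cdots k_{N-1}^{\rho_{N-1}}\,
R_{\rho_1\dots\rho_{N-1}\mu_1\dots\mu_N}(k) \ ,
\label{taylor}
\end{equation}
with $R$ smooth. The lowest term, in which $R$ is replaced by $R(0)$, satisfies (\ref{ward}) by itself. The identity for a leg $i<N$ makes $R(0)$ antisymmetric in $(\rho_i,\mu_i)$. In the identity for the last leg we insert $k_N=-\sum_{i<N}k_i$. The part quadratic in a given $k_i$ must vanish separately, so $R(0)$ is also antisymmetric in $(\rho_i,\mu_N)$. These transpositions generate all permutations of the $2N-1$ indices. Hence $R(0)$ is totally antisymmetric.

For $N=2$ such a tensor is dual to a vector, and it corresponds to the term
\begin{equation}
{\cal L}_{\rm top}=\frac12\sum_{a,b}K^{ab}_\lambda\,\epsilon^{\lambda\nu\rho\sigma}C^a_\nu\partial_\rho C^b_\sigma \ ,
\label{top}
\end{equation}
with constant $K^{ab}_\lambda=K^{ba}_\lambda$. For $N\ge3$ it has at least five indices and vanishes in four dimensions, so that $R(k)=O(|k_N|)$. Once (\ref{top}) is set aside, every vertex therefore obeys
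\begin{equation}
|\Gamma_{\mu_1\dots\mu_N}|\le c_N\,|k_1|\cdots|k_N|
\label{bound}
\end{equation}
on any bounded range of momenta.

We now compute $K_\lambda$ for our single species. It points along $x^3$, by Lorentz invariance in the other three coordinates. The term (\ref{top}) then contains $K_3V_0{\cal B}$, so $K_3$ can be read off from the vacuum charge density $\rho=-K_3{\cal B}$. The vacuum charge is $-1/2$ times the spectral asymmetry $\lim_{\tau\to0^+}\sum_E{\rm sgn}(E)e^{-\tau|E|}$ of ${\cal H}$ \cite{niemi}.

The operator $\Sigma^3{\cal H}_\perp$ anticommutes with ${\cal H}$. It pairs all states of opposite energy, except those annihilated by ${\cal H}_\perp$. Since ${\cal H}_\perp^2=(\pi^1)^2+(\pi^2)^2-\Sigma^3{\cal B}$, the unpaired states form the lowest Landau level, with $\Sigma^3=1$ and degeneracy ${\cal B}/2\pi$ per unit area. Their energies are the eigenvalues of (\ref{hpar}), and so
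\begin{eqnarray}
\rho&=&-\frac{\cal B}{4\pi}\lim_{\tau\to0^+}\int\frac{dp}{2\pi}
\left[e^{-\tau(\varepsilon_p-\frac Q2)}-e^{-\tau(\varepsilon_p+\frac Q2)}\right]
\nonumber\\
&=&-\frac{\cal B}{2\pi}\lim_{\tau\to0^+}\frac{\sinh(\tau Q/2)}{\pi\tau}
=-\frac{Q{\cal B}}{4\pi^2} \ .
\label{rho}
\end{eqnarray}
Thus $K_3=Q/4\pi^2$ for every $m>Q/2$, in agreement with \cite{gw,tatsumi}.

This value does not depend on the regulator. Changing from one rotation invariant regulator to another shifts $\rho$ by a local polynomial of dimension at most three in $V_\mu$, $\hat m$, $\hat m^*$ and their derivatives. The lowest scalar that contains both the magnetic field and the mass is $\mB\cdot\bm\nabla\hat m$, and it has dimension four. The well-known ambiguity of the CFJ term induced by a constant axial vector \cite{jk} does not arise here. In that theory the axial vector is a coupling and can appear in a counterterm. In ours it is the gradient of the phase of $\hat m$, which is not a polynomial in $\hat m$.

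The species $(I,s)$ has $V=A+sa^I$ and wave number $sQ$ along $x^I$. The sum over species is
\begin{eqnarray}
{\cal L}_{\rm top}&=&\frac{Q}{8\pi^2}\sum_{I,s}s\,\epsilon^{I\nu\rho\sigma}
(A+sa^I)_\nu\,\partial_\rho(A+sa^I)_\sigma
\nonumber\\
&=&\frac{Q}{2\pi^2}\sum_I\epsilon^{I\nu\rho\sigma}a^I_\nu\,\partial_\rho A_\sigma \ ,
\label{sum}
\end{eqnarray}
up to a total derivative. The diagonal terms have cancelled. By (\ref{defB}), what remains is the $BF$ term (\ref{bf}) with
\begin{equation}
M=\frac{Q}{2\pi}=\frac1\ell \ .
\label{M}
\end{equation}

The vacuum polarization of each species is invariant under $(k,Q)\to(-k,-Q)$. Its two-derivative part is therefore even in $Q$, and the mixing of $F$ with $f^I$ cancels in the sum over $s$. Taking $Q\ll m$ for simplicity, we are left with the usual charge renormalization by six and by two fermions,
\begin{eqnarray}
\frac{1}{e_{\rm ph}^2}&=&\frac1{e^2}+\frac{1}{2\pi^2}\ln\frac{\Lambda^2}{m^2} \ ,\nonumber\\
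\frac{1}{g_{\rm ph}^2}&=&\frac1{g^2}+\frac{1}{6\pi^2}\ln\frac{\Lambda^2}{m^2} \ .
\end{eqnarray}
We neglect here finite anisotropic corrections of relative order $e^2Q^2/m^2$ and $g^2Q^2/m^2$; they are covered by the all-orders argument below. From now on $e$ and $g$ denote the renormalized couplings, and $\kappa=M/\pi$. Well below the fermion gap, the one-loop effective Lagrangian is
\begin{eqnarray}
{\cal L}_{\rm eff}&=&-\frac{1}{4e^2}F_{\mu\nu}F^{\mu\nu}
+\frac{M}{2\pi}B_{\mu\nu}\epsilon^{\mu\nu\rho\sigma}\partial_\rho A_\sigma
\nonumber\\
&&-\frac{1}{4g^2}\sum_If^I_{\mu\nu}f^{I\mu\nu} \ .
\label{eff}
\end{eqnarray}
Each monomial of the $BF$ term contains either one time derivative or one time component of a potential. The term therefore drops out of the energy, which is the positive sum of four Maxwell energies.

Let $\tilde F^{\mu\nu}=\epsilon^{\mu\nu\rho\sigma}\partial_\rho A_\sigma$, and let $H^\nu=\frac12\epsilon^{\nu\rho\alpha\beta}\partial_\rho B_{\alpha\beta}$ be the dual Kalb-Ramond field strength. The field equations read
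\begin{eqnarray}
\partial_\mu F^{\mu\nu}&=&e^2J^\nu \ ,\qquad J^\nu=-\kappa H^\nu \ ,\nonumber\\
\partial_\mu f^{I\mu\nu}&=&-g^2\kappa\,\tilde F^{I\nu} \ .
\label{eom}
\end{eqnarray}
In the Lorenz gauge the second equation gives $a^{I\nu}=-g^2\kappa\,\Box^{-1}\tilde F^{I\nu}$. In terms of the electric and magnetic fields, $\tilde F^{I0}={\cal B}^I$ and $\tilde F^{Ij}=\epsilon_{Ijk}E^k$. Eliminating the $a^I$ we obtain
\begin{equation}
{\cal L}_A=\frac{1}{2e^2}\left[{\bf E}\cdot\Big(1+\frac{2\mu^2}{\Box}\Big){\bf E}
-\mB\cdot\Big(1+\frac{\mu^2}{\Box}\Big)\mB\right] ,
\label{LA}
\end{equation}
where $\mu=eg\kappa$. This action is isotropic. For a wave of frequency $\omega$ and wave vector ${\bf q}$ it gives $J^\nu=-\Pi A^\nu$ in the Lorenz gauge, with
\begin{equation}
\Pi_T=g^2\kappa^2\,\frac{q^2-2\omega^2}{q^2-\omega^2} \ ,\qquad \Pi_L=2g^2\kappa^2
\label{Pi}
\end{equation}
for the two transverse polarizations and the longitudinal one. The static and uniform limits of (\ref{Pi}) are the London equations,
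\begin{eqnarray}
\bm\nabla\times{\bf J}&=&-g^2\kappa^2\,\mB\qquad(\omega=0) \ ,\nonumber\\
\partial_t{\bf J}&=&2g^2\kappa^2\,{\bf E}\qquad\ (q=0) \ .
\label{london}
\end{eqnarray}
A static magnetic field of any orientation obeys $\nabla^2\mB=\mu^2\mB$, so the penetration depth is $1/\mu$. Moreover, (\ref{rho}) gives $\rho^I=-\kappa{\cal B}^I$. In static configurations the charges (\ref{charge}) are thus $\rho^I=(\bm\nabla\times{\bf J})^I/g^2\kappa$. They are proportional to the vorticity of the electric current, the quantity that \cite{dgt} set out to gauge.

The longitudinal mode has $\omega^2=q^2+2\mu^2$. With $\Omega=\sqrt{q^2+\mu^2}$, the transverse propagator is
\begin{eqnarray}
&&\frac{e^2}{q^2-\omega^2+e^2\Pi_T}=\sum_\pm\frac{e^2Z_\pm}{\omega_\pm^2-\omega^2} \ ,\nonumber\\
&&\omega_\pm^2=\Omega(\Omega\pm\mu) \ ,\qquad Z_\pm=\frac12\left(1\pm\frac\mu\Omega\right) .
\label{prop}
\end{eqnarray}
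All frequencies are real and the residues are non-negative. At $q=0$ the photon is a degenerate triplet of mass
\begin{equation}
m_\gamma=\sqrt2\,\mu=\frac{\sqrt2\,eg}{\pi\ell} \ ,
\label{mass}
\end{equation}
which lies far below the fermion gap, as the use of (\ref{eff}) requires.

The other five of the eight gauge modes are gapless. Three of them do not mix with the photon. The remaining two form the branch $\omega_-\simeq q/\sqrt2$, whose weight $Z_-\simeq q^2/4\mu^2$ in the photon propagator vanishes at long wavelengths. Like transverse phonons in an ordinary superconductor, they do not spoil the screening.

The standard, Lorentz invariant $BF$ response is a limiting case. Add to (\ref{model}) the Kalb-Ramond kinetic term $-H_\nu H^\nu/2g_H^2$, which is local, gauge invariant and of dimension four. It can be written as $\kappa W_\nu H^\nu+\frac12\kappa^2g_H^2W_\nu W^\nu$ with an auxiliary vector $W_\nu$. The $a^I$ then couple to $A+W$. Eliminating first $a^I$ and then $W$ replaces each $\Pi$ by $\Pi_H$, where
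\begin{equation}
\frac1{\Pi_H}=\frac1\Pi+\frac{1}{g_H^2\kappa^2} \ .
\label{series}
\end{equation}
At Euclidean momenta, $\omega^2\le0$, eq.~(\ref{Pi}) gives $\Pi\ge g^2\kappa^2$. Hence $\Pi_H=g_H^2\kappa^2$ up to a relative error smaller than $g_H^2/g^2$, uniformly in momentum. For $g_H\ll g$ the photon has the Proca propagator of mass $eg_HM/\pi$. This is the propagator of the effective action sought in \cite{dgt}, now with the finite $M$ of (\ref{M}).

We turn to higher orders. With the fermions integrated out, perturbation theory involves only gauge field lines and the vertices $\Gamma$. We work in Euclidean space and in the Landau gauge, with an arbitrary ultraviolet cutoff on the gauge field lines. Such a cutoff preserves abelian gauge invariance. As propagator we take
\begin{equation}
D_0=\left({\cal S}_2+{\cal S}_1\right)^{-1} \ ,
\end{equation}
where ${\cal S}_2\ge c\,k^2$, with $c>0$, is the kernel of the kinetic terms, and ${\cal S}_1$ is the kernel of (\ref{top}). For purely spatial $K^{ab}_\lambda$ the Euclidean topological action is imaginary, so ${\cal S}_1$ is anti-Hermitian. Then ${\rm Re}\,v^\dagger({\cal S}_2+{\cal S}_1)v\ge c\,k^2|v|^2$ for every $v$, and therefore
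\begin{equation}
\|D_0(k)\|\le\frac{1}{c\,k^2} \ .
\label{Dbound}
\end{equation}

Consider any one-particle irreducible graph for the two-point function. By (\ref{bound}), an internal line of momentum $p$ receives a factor $|p|$ from each end. These compensate the $1/p^2$ in (\ref{Dbound}), so the integrand is bounded and there is no infrared divergence. Each external leg supplies a factor $|k|$. At every order the self-energy $\Delta$ thus satisfies
\begin{equation}
\|\Delta(k)\|\le{\rm const}\cdot k^2 \ .
\label{self}
\end{equation}
It cannot change a term linear in $k$. Neither can the counterterms, since they only rescale kinetic terms and shift $m$, on which (\ref{rho}) does not depend. Hence $M=1/\ell$ to all orders, for every value of the cutoff.

The same estimate protects the Meissner effect. In our model the photon block of $D_0$ is $D_0^{AA}=(k^2/e^2+\Pi)^{-1}\le1/g^2\kappa^2$. The mixed block
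\begin{equation}
D_0^{aA}=-\left({\cal S}_2^{aa}\right)^{-1}{\cal S}_1^{aA}D_0^{AA}
\end{equation}
is $O(1/|k|)$, and so is $D_0^{Aa}$. Every correction to the propagator is a sum of terms $D_0\Delta(D_0\Delta)^jD_0$. In the photon block the two outer factors are $O(1/|k|)$, while $\Delta=O(k^2)$ and $D_0\Delta=O(1)$. It follows that, at every order,
\begin{equation}
D^{AA}(k)=O(1)\qquad{\rm as}\ k\to0 \ ,
\label{nopole}
\end{equation}
uniformly in the direction of $k$. In particular, the static magnetic permeability $q^2D^{AA}_T/e^2$ vanishes as $q\to0$, which is perfect diamagnetism. The value (\ref{mass}) of the mass, unlike $M$, does receive perturbative corrections. All graphs conserve the six fermion numbers, so no charged operator acquires an expectation value.

Finally, we ask whether a simpler theory could do the same. Consider any local, bilinear action of gapped fermions with a neutral vacuum and gauge invariant, momentum-conserving vertices. Let the fermions couple weakly to the photon $C^0=A$ and to $n$ further abelian vector fields $C^I$. We also allow elementary Kalb-Ramond fields that enter the fermion action through their field strengths. We assume positive two-derivative kinetic terms and no bare topological term. We take $K^{ab}_0=0$, since a time component adds to the energy a term ${\bf C}^a\cdot\bm\nabla\times{\bf C}^b$ of indefinite sign \cite{cfj}.

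The elementary Kalb-Ramond fields are of no help. Treat their field strengths as unconstrained sources. In a vertex containing such a source, choose its momentum as the dependent one. Each vector leg then yields a factor of its momentum as in (\ref{taylor}), and each field strength contains one by definition. So (\ref{bound}) holds for these vertices even when $N=2$, and (\ref{self}) follows as before. The only one-derivative term is still (\ref{top}).

If the theory is Lorentz invariant, all $K^{ab}_\lambda$ vanish and the photon remains massless to all orders. This applies to the local model of \cite{dgt}, whose $BF$ coefficient is therefore zero at every order. At one loop this can be seen directly. The fermions of that model feel only a linear combination of $A_\mu$ and $H_\mu$, so the transverse vacuum polarization gives $A^\mu\Box H_\mu$ rather than $A^\mu H_\mu$.

For general spatial vectors ${\bf K}^{ab}$, let $k\to0$ along a fixed direction, and let ${\cal P}$ project on the null space of ${\cal S}_1$. Being anti-Hermitian, ${\cal S}_1$ is invertible on the orthogonal complement, where it dominates ${\cal S}_2$. Hence
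\begin{equation}
k^2D_0\to{\cal P}\left({\cal P}\,\frac{{\cal S}_2}{k^2}\,{\cal P}\right)^{-1}{\cal P} \ .
\end{equation}
Every null vector thus produces a $1/k^2$ singularity. By (\ref{self}), its residue is corrected only by higher powers of the couplings. A static, purely magnetic configuration with $\mB^b\perp{\bf q}$ is a null vector when
\begin{equation}
\sum_{b=0}^n{\bf K}^{ab}\cdot\mB^b=0 \ ,\qquad a=0,\dots,n \ .
\label{gauss}
\end{equation}
These are $n+1$ equations for $2(n+1)$ unknowns. At least $n+1$ combinations of magnetic fields are therefore unscreened, and the gauge sector is never fully gapped.

A complete Meissner effect requires that (\ref{gauss}) force $\mB^0=0$, for every direction of ${\bf q}$. Each component of $\mB^0$ must then be a linear combination of the left-hand sides. Let ${\bf n}_1,{\bf n}_2$ be a basis of the plane orthogonal to ${\bf q}$, and let $\perp$ denote projection on this plane. There must be numbers $u_a$, $v_a$ such that
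\begin{equation}
\sum_au_a{\bf K}^{ab}_\perp=\delta^{b0}{\bf n}_1 \ ,\qquad
\sum_av_a{\bf K}^{ab}_\perp=\delta^{b0}{\bf n}_2 \ .
\label{uv}
\end{equation}
Contract the first relation with $v_b$ and the second with $u_b$. The symmetry of ${\bf K}^{ab}$ gives $v_0{\bf n}_1=u_0{\bf n}_2$, so $u_0=v_0=0$. The case $b=0$ of (\ref{uv}) now says that the vectors ${\bf K}^{I0}_\perp$, with $I\ge1$, span the plane orthogonal to ${\bf q}$. If all the ${\bf K}^{I0}$ lay in one plane, this would fail for ${\bf q}$ in that plane. They must therefore span three-dimensional space, which requires $n\ge3$. The photon then couples to the other fields through a $BF$ term with
\begin{equation}
B_{\mu\nu}\propto\sum_I\left(K^{I0}_\mu C^I_\nu-K^{I0}_\nu C^I_\mu\right) \ .
\end{equation}
The structure (\ref{defB}) is thus forced within this class of theories, and the model (\ref{model}) attains the minimum $n=3$.

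To summarize, a fermion loop can give the photon a topological mass in a local, renormalizable gauge theory in (3+1) dimensions. As in the plane, the induced coefficient is finite and one-loop exact, and the Meissner effect persists at every order. The price is a preferred frame, three additional vector fields and some gapless neutral modes, and none of these can be avoided in the class of theories considered. All our statements are perturbative. They do not cover gapless fermions, or mechanisms that rely on the topological defects of compact gauge fields \cite{defects}.

\begin{thebibliography}{99}
\bibitem{jackiw}S. Deser, R. Jackiw and S. Templeton, {\it Phys. Rev. Lett.} {\bf 48} (1982) 975.
\bibitem{kalb}M. Kalb and P. Ramond, {\it Phys. Rev.} {\bf D9} (1974) 2273.
\bibitem{bowick}E. Cremmer and J. Scherk, {\it Nucl. Phys.} {\bf B72} (1974) 117; T. J. Allen, M. J. Bowick and A. Lahiri, {\it Mod. Phys. Lett.} {\bf A6} (1991) 559.
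\bibitem{redlich}A. N. Redlich, {\it Phys. Rev. Lett.} {\bf 52} (1984) 18.
\bibitem{ch}S. Coleman and B. Hill, {\it Phys. Lett.} {\bf B159} (1985) 184.
\bibitem{planar}A. Kovner and B. Rosenstein, {\it Phys. Rev.} {\bf B42} (1990) 4748; G. W. Semenoff and N. Weiss, {\it Phys. Lett.} {\bf B250} (1990) 117; N. Dorey and N. E. Mavromatos, {\it Nucl. Phys.} {\bf B386} (1992) 614.
\bibitem{leblanc}M. Leblanc, R. MacKenzie, P. K. Panigrahi and R. Ray, {\it Int. J. Mod. Phys.} {\bf A9} (1994) 4717.
\bibitem{cirio}M. Cirio, G. Palumbo and J. K. Pachos, {\it Phys. Rev.} {\bf B90} (2014) 085114, arXiv:1309.2380.
\bibitem{dgt}M. C. Diamantini, G. Guarnaccia and C. A. Trugenberger, {\it J. Phys.} {\bf A47} (2014) 092001, arXiv:1310.2103.
\bibitem{spin}I. D. Choudhury, M. C. Diamantini, G. Guarnaccia, A. Lahiri and C. A. Trugenberger, ``4D Topological Mass by Gauging Spin'', arXiv:1503.06314.
\bibitem{gw}J. Goldstone and F. Wilczek, {\it Phys. Rev. Lett.} {\bf 47} (1981) 986; C. G. Callan and J. A. Harvey, {\it Nucl. Phys.} {\bf B250} (1985) 427.
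\bibitem{tatsumi}T. Tatsumi, K. Nishiyama and S. Karasawa, ``Novel Lifshitz point for chiral transition in the magnetic field'', arXiv:1405.2155; the spectrum is given in I. E. Frolov, V. Ch. Zhukovsky and K. G. Klimenko, {\it Phys. Rev.} {\bf D82} (2010) 076002.
\bibitem{cfj}S. M. Carroll, G. B. Field and R. Jackiw, {\it Phys. Rev.} {\bf D41} (1990) 1231.
\bibitem{yy}N. Yamamoto and R. Yokokura, ``Topological mass generation in gapless systems'', arXiv:2009.07621.
\bibitem{slagle}K. Slagle, D. Aasen and D. Williamson, {\it SciPost Phys.} {\bf 6} (2019) 043.
\bibitem{brito}L. C. T. Brito {\it et al.}, ``No radiative corrections to the Carroll-Field-Jackiw term beyond one-loop order'', arXiv:2005.04637.
\bibitem{niemi}A. J. Niemi and G. W. Semenoff, {\it Phys. Rep.} {\bf 135} (1986) 99.
\bibitem{jk}R. Jackiw and V. A. Kosteleck\'y, {\it Phys. Rev. Lett.} {\bf 82} (1999) 3572; M. P\'erez-Victoria, {\it Phys. Rev. Lett.} {\bf 83} (1999) 2518.
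\bibitem{defects}M. C. Diamantini and C. A. Trugenberger, ``Higgsless superconductivity from topological defects in compact BF terms'', arXiv:1408.5066.
\end{thebibliography}

\end{document}
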